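\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wS}{\widetilde\Sigma}

\begin{document}
\title[Hearing the shape of a $\delta$-shell]{On the inverse spectral problem for Dirac operators with electrostatic $\delta$-shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a closed surface in $\R^3$ is determined by the bound state energies of the Dirac operator with an electrostatic $\delta$-shell interaction on it, given as functions of the coupling and the mass. These energies are shown to determine the joint distribution of the squared mean curvature and the Gauss curvature, and also the Dirichlet spectrum of the enclosed domain. It follows that every ellipsoid, and every member of an infinite-dimensional family of spheres and tori of revolution, is determined among all smooth surfaces. Every analytic surface of revolution of genus zero is determined among all analytic surfaces. For an arbitrary smooth surface, the isospectral set is compact in the $C^\infty$-topology modulo translations.
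\end{abstract}
\maketitle

\section{Introduction}

A $\delta$-shell interaction models a potential concentrated near a surface. Apart from a coupling constant, the surface is the only ingredient of the model, and so a basic question is how its geometry is reflected in the spectrum. This paper deals with the inverse form of that question for relativistic particles.

We use units with $\hbar=c=1$. By a \emph{shell} we mean a compact connected $C^\infty$-surface $\Sigma$ without boundary embedded in $\R^3$. It encloses a bounded domain $\Omega$ with outer unit normal $\nu$. For $m>0$ and $\eta\in(-2,2)$ consider
\[
 A_{\eta,m}=-i\alpha\cdot\nabla+m\beta+\eta\delta_\Sigma
 \qquad\text{in }L^2(\R^3;\C^4).
\]
This operator acts as the free Dirac operator off $\Sigma$, and the inner and outer traces $f_\pm$ of the functions in its domain satisfy $\frac\eta2(f_++f_-)=-i\alpha\cdot\nu\,(f_+-f_-)$. It is self-adjoint, and its spectrum in $(-m,m)$ consists of finitely many eigenvalues \cite{AMV14,BEHL18}. We call two shells \emph{isospectral} if these eigenvalues agree, with multiplicities, for all $\eta\in(-2,2)$ and all $m>0$. A quantity is \emph{audible} if it is the same for isospectral shells. By scaling, it makes no difference whether one varies the mass or the speed of light.

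Spherical shells were treated in \cite{DES89}. The theory for general surfaces is due to Arrizabalaga, Mas and Vega \cite{AMV14,AMV15} and to Behrndt, Exner, Holzmann and Lotoreichik \cite{BEHL18}, whose paper is our starting point. Several links with geometry are known. The ball is characterized by an isoperimetric-type inequality in \cite{AMV16}, and curvature enters the large mass asymptotics for Lorentz scalar shells \cite{HOP18}. Closest to our work is the result of Benhellal and Pankrashkin \cite{BP24} that at the critical couplings $\eta=\pm2$ the essential spectrum contains an interval which encodes the maximal difference of the principal curvatures. In a related setting, Miyanishi \cite{M22} found the Willmore energy in the Weyl law of the Neumann--Poincar\'e operator. We know of no earlier result which identifies a non-spherical shell from its bound states.

Our first main result says that the whole statistics of the curvature is audible. Let $H$ and $K$ be the mean and the Gauss curvature of $\Sigma$, let $\sigma$ be the surface measure, and define a measure on $\R^2$ by
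\[
 \mu_\Sigma(E):=\sigma\bigl\{x\in\Sigma:(H(x)^2,K(x))\in E\bigr\}.
\]

\begin{thm}\label{thm1}
Isospectral shells have the same measure $\mu_\Sigma$, and the Dirichlet Laplacians in the domains enclosed by them have the same eigenvalues with the same multiplicities.
\end{thm}

Thus $\int_\Sigma F(H^2,K)\dd\sigma$ is audible for every continuous function $F$. So are pointwise properties such as convexity, as well as the area, the genus and the enclosed volume. This leads to the following uniqueness theorem. For a surface of revolution we write $p$ and $q$ for the principal curvatures in the directions of the parallels and the meridians, respectively.

\begin{thm}\label{thm2}
Let $\Sigma$ and $\wS$ be isospectral shells. Then $\wS$ is congruent to $\Sigma$ in each of the following cases.
\begin{itemize}
\item[\rm(i)] $\Sigma$ is an ellipsoid.
\item[\rm(ii)] $\Sigma$ is a surface of revolution with $H>0$ and $q=\Phi(p)$, where $\Phi$ is smooth and $\Phi'\ne-1$ on the range of $p$.
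\item[\rm(iii)] $\Sigma$ is a surface of revolution of genus zero, and both shells are real analytic.
\end{itemize}
\end{thm}

In (i) the three semi-axes are arbitrary, and in (i) and (ii) nothing is assumed about the shell $\wS$. The class in (ii) contains infinite-dimensional families of spheres and of tori; see Remark~\ref{rem_class}. In (iii) no convexity, mirror symmetry or non-degeneracy is required, and the rotational symmetry of $\wS$ is part of the conclusion.

For comparison, in Kac's problem \cite{K66} for the Laplacian, ellipses of small eccentricity are determined among smooth domains \cite{HZ22}, and certain symmetric analytic surfaces and domains are determined within their classes \cite{Z98,HZ10}. Those results use a single spectrum, whereas we use a two-parameter family of finite spectra. A single spectrum of a boundary operator need not suffice, even for convex analytic plane domains \cite{HST26}. Spectra with a varying boundary parameter are used for a one-dimensional inverse problem in \cite{HKLO26}.

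We do not settle whether isospectral shells are always congruent. For arbitrary shells we prove the following counterpart of the theorems of Melrose \cite{M83} and of Osgood, Phillips and Sarnak \cite{OPS89} on plane domains.

\begin{thm}\label{thm3}
Every sequence of mutually isospectral shells has a subsequence which, after translations, converges in $C^\infty$ to a shell isospectral to them.
\end{thm}

The paper is organized as follows. In Section~\ref{sec2} the spectral data are converted into the eigenvalues of a compact operator on $\Sigma$. Section~\ref{sec3} treats the large mass limit of this operator, which corresponds to couplings approaching $\pm2$ and in which curvature appears at leading order. Section~\ref{sec4} treats the nonrelativistic limit and completes the proof of Theorem~\ref{thm1}. Theorems~\ref{thm2} and~\ref{thm3} are proved in Sections~\ref{sec5} and~\ref{sec6}. Appendix~\ref{app} contains an asymptotic expansion used in both.

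\subsection*{Notations}
With the Pauli matrices $\sigma_j$ we set
\[
 \alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
 \beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
 \gamma_5=\begin{pmatrix}0&I_2\\ I_2&0\end{pmatrix}.
\]
The matrix $\beta$ anticommutes with $\alpha_j$ and $\gamma_5$, the matrix $\gamma_5$ commutes with $\alpha_j$, and
\begin{equation}\label{cliff}
 (\alpha\cdot a)(\alpha\cdot b)=a\cdot b+i\gamma_5\,\alpha\cdot(a\times b),\qquad a,b\in\R^3.
\end{equation}
We write $N=\alpha\cdot\nu$, so that $N^2=1$. The shape operator is $L=\mathrm d\nu$, and $H=\frac12\tr L$, $K=\det L$. For tangent vectors we put $[a,b]=(a\times b)\cdot\nu$. The Schatten--von Neumann ideals are $\mathfrak S_n$, and $\det_n$ is the regularized determinant \cite[Chapter~9]{S05}.

\section{The Weyl function and an associated compact operator}\label{sec2}

Let $\lambda\in(-m,m)$ and $\kappa=\sqrt{m^2-\lambda^2}$. The free resolvent has the kernel
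\[
 G(z)=\Bigl(\lambda+m\beta+i(1+\kappa|z|)\frac{\alpha\cdot z}{|z|^2}\Bigr)\frac{e^{-\kappa|z|}}{4\pi|z|}.
\]
The value at $\lambda$ of the Weyl function in \cite{BEHL18} is the bounded self-adjoint operator
\[
 M\varphi(x)=\lim_{\varepsilon\searrow0}\int_{|x-y|>\varepsilon}G(x-y)\varphi(y)\dd\sigma(y)
 \qquad\text{in }L^2(\Sigma;\C^4).
\]
We need two known facts, from \cite[Theorem~4.4]{BEHL18} and \cite[Lemma~2.2]{AMV15}:
\begin{equation}\label{known}
 \dim\ker(A_{\eta,m}-\lambda)=\dim\ker(1+\eta M),\qquad (MN)^2=(NM)^2=-\tfrac14 .
\end{equation}
Our main object is the self-adjoint operator
\[
 \Lambda=\Lambda_{\lambda,m}:=M+NMN=M-\tfrac14M^{-1}.
\]
Up to a factor $N$ this is the anticommutator of $M$ and $N$, whose compactness was already exploited in \cite{AMV14}. Put $z=x-y$, $r=|z|$ and
\[
 B=1-N(x)N(y)=N(x)\,\alpha\cdot(\nu(x)-\nu(y)).
\]
The kernel of $\Lambda$ is $G(z)+N(x)G(z)N(y)$. Moving $N(x)$ to the right gives
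\begin{equation}\label{kernel}
 \Lambda(x,y)=\frac{e^{-\kappa r}}{4\pi r}\Bigl(2\lambda+(m\beta-\lambda)B
 +i\frac{1+\kappa r}{r^2}\bigl((\alpha\cdot z)B+2(\nu(x)\cdot z)N(y)\bigr)\Bigr).
\end{equation}
Since $B=O(r)$ and $\nu(x)\cdot z=O(r^2)$, this kernel is $O(1/r)$, and $\Lambda$ is compact. The iterated kernels of $1/r$ are at most logarithmically singular. Hence for $n\ge4$ both $\Lambda^2$ and $\Lambda^{n-2}$ are Hilbert--Schmidt operators, and
\begin{equation}\label{cyclic}
 \tr\Lambda^n=\int_{\Sigma^n}\tr\bigl(\Lambda(x_1,x_2)\Lambda(x_2,x_3)\cdots\Lambda(x_n,x_1)\bigr)\dd\sigma^n
\end{equation}
with an absolutely convergent integral.

\begin{prop}\label{prop_data}
Two shells are isospectral if and only if, for all $m>0$ and $|\lambda|<m$, their operators $\Lambda_{\lambda,m}$ have the same nonzero eigenvalues with the same multiplicities. This is equivalent to the equality of all traces $\tr\Lambda_{\lambda,m}^n$, $n\ge4$.
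\end{prop}

\begin{proof}
For $0<|\eta|<2$ put $\theta=\eta/4-1/\eta$. Then
\[
 \Lambda-\theta=M^{-1}(M+1/\eta)(M-\eta/4),
\]
so $\ker(\Lambda-\theta)=\ker(M+1/\eta)\oplus\ker(M-\eta/4)$. As $NMN=-\frac14M^{-1}$, the unitary operator $N$ interchanges the two summands. By \eqref{known},
\[
 \dim\ker(\Lambda-\theta)=2\dim\ker(A_{\eta,m}-\lambda).
\]
The map $\eta\mapsto\theta$ is a bijection onto $\R\setminus\{0\}$, and $A_{0,m}$ does not depend on $\Sigma$. This gives the first assertion. The traces determine the entire function $\zeta\mapsto\det_4(1-\zeta\Lambda)$, and hence its zeros, which gives the second.
\end{proof}

\section{The large mass limit and the distribution of curvature}\label{sec3}

In this section $\lambda\in\R$ is fixed and $m\to\infty$. For $x\in\Sigma$ and $\xi\in T_x\Sigma$ let
\[
 \omega=\sqrt{1+|\xi|^2},\qquad
 \rho=\frac{\sqrt{|L\xi|^2+[\xi,L\xi]^2}}{2\omega^3}.
\]

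\begin{prop}\label{prop_limit}
For every $\lambda\in\R$ and $n\ge4$,
\begin{equation}\label{limit}
 \lim_{m\to\infty}m^{n-2}\tr\Lambda_{\lambda,m}^n
 =\frac1{2\pi^2}\int_\Sigma\int_{T_x\Sigma}
 \Bigl(\Bigl(\frac\lambda\omega+\rho\Bigr)^n+\Bigl(\frac\lambda\omega-\rho\Bigr)^n\Bigr)\dd\xi\dd\sigma(x).
\end{equation}
\end{prop}

\begin{proof}
For $m\ge2|\lambda|$ we have $m/2\le\kappa\le m$, and \eqref{kernel} yields
\begin{equation}\label{bound}
 |\Lambda(x,y)|\le Ce^{-mr/4}/r
\end{equation}
with $C$ independent of $m$. Choose $\delta>0$ such that, for each $x_1\in\Sigma$, the part of $\Sigma$ within distance $\delta$ of $x_1$ is a graph over a subset of $T_{x_1}\Sigma$ with slope at most one. By \eqref{bound}, the configurations in \eqref{cyclic} with $|x_j-x_1|\ge\delta$ for some $j$ contribute $O(e^{-m\delta/4})$.

For the other configurations write $X_j/m$ for the projection of $x_j-x_1$ onto $T_{x_1}\Sigma$. Let $x,y$ correspond in this way to fixed $X\ne Y$, and put $Z=X-Y$. Taylor's formula gives
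\[
 mz\to Z,\qquad mB\to N\,\alpha\cdot LZ,\qquad 2m^2\,\nu(x)\cdot z\to Z\cdot LZ,
\]
where $N$ and $L$ are evaluated at $x_1$. By \eqref{cliff},
\[
 (\alpha\cdot Z)N(\alpha\cdot LZ)+(Z\cdot LZ)N=-i[Z,LZ]\gamma_5 .
\]
Therefore, with $E(Z)=e^{-|Z|}/(4\pi|Z|)$,
\[
 m^{-1}\Lambda(x,y)\to
 k(Z):=E(Z)\Bigl(2\lambda+\beta N\,\alpha\cdot LZ+\frac{1+|Z|}{|Z|^2}[Z,LZ]\gamma_5\Bigr).
\]
Since $mr\ge|Z|$, the left hand side is bounded by $Ce^{-|Z|/4}/|Z|$. This function lies in $L^{n/(n-1)}(\R^2)$, so its $n$-fold convolution is bounded by Young's inequality. Moreover, $\mathrm d\sigma(x_j)$ equals $m^{-2}\dd X_j$ times a bounded factor tending to one. Dominated convergence shows that the limit in \eqref{limit} is
\begin{equation}\label{conv}
 \int_\Sigma\tr k^{*n}(0)\dd\sigma(x_1).
\end{equation}

It remains to compute $\widehat k(\xi)=\int e^{-i\xi\cdot Z}k(Z)\dd Z$. We have $\widehat E=1/(2\omega)$, and hence $\widehat{ZE}=-i\xi/(2\omega^3)$. Since $L$ is symmetric, in oriented orthonormal coordinates
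\[
 E\,\frac{1+|Z|}{|Z|^2}[Z,LZ]=-[\nabla E,LZ]
 =-\partial_1\bigl(E\,(LZ)_2\bigr)+\partial_2\bigl(E\,(LZ)_1\bigr).
\]
Consequently
\[
 \widehat k(\xi)=\frac\lambda\omega-\frac1{2\omega^3}\Bigl(i\beta N\,\alpha\cdot L\xi+[\xi,L\xi]\gamma_5\Bigr).
\]
The two matrices in the bracket are Hermitian and traceless, they anticommute, and their squares are $|L\xi|^2$ and $[\xi,L\xi]^2$. So $\widehat k(\xi)$ has the eigenvalues $\lambda/\omega\pm\rho$, each twice. They are $O(1/\omega)$, and Fourier inversion turns \eqref{conv} into \eqref{limit}.
\end{proof}

The term $[\xi,L\xi]$ dominates for large $|\xi|$, and it corresponds to the principal symbol computed in \cite{BP24}. It sees only the difference of the principal curvatures. At large mass the term $|L\xi|$ is of the same order, and the dependence on $\lambda$ allows us to separate the two.

\begin{thm}\label{thm_mu}
The measure $\mu_\Sigma$ is audible.
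\end{thm}

\begin{proof}
Write $\xi=|\xi|e$, where the unit vector $e$ makes the angle $\vartheta$ with a direction of largest principal curvature. With $Q=\sqrt{H^2-K}$ put
\[
 a=e\cdot Le=H+Q\cos2\vartheta,\qquad b=|[e,Le]|=Q|\sin2\vartheta|.
\]
Since $|Le|^2=a^2+b^2$, we have $\rho^2=(\omega^2-1)(a^2+\omega^2b^2)/(4\omega^6)$. For $l\ge0$ define the polynomial
\[
 P_l(w)=\int_\Sigma\int_0^{2\pi}(a^2+wb^2)^l\dd\vartheta\dd\sigma .
\]
The right hand side of \eqref{limit} is a polynomial in $\lambda$, and it is audible by Proposition~\ref{prop_data}. For $n=j+2l$ its coefficient at $\lambda^j$ is a universal positive multiple of
\[
 \int_1^\infty\omega^{1-j-6l}(\omega^2-1)^lP_l(\omega^2)\dd\omega .
\]
Fix $l$ and let $j=4,5,\dots$. We obtain the integrals of the integrable function $\omega^{-3-6l}(\omega^2-1)^lP_l(\omega^2)$ against all polynomials in $1/\omega$. By the Weierstrass theorem $P_l$ is audible. Its coefficients give the numbers
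\[
 \int_\Sigma\int_0^{2\pi}a^{2u}b^{2v}\dd\vartheta\dd\sigma
 =\sum_{i=0}^uc_{u,v,i}\int_\Sigma H^{2(u-i)}Q^{2(v+i)}\dd\sigma,\qquad u,v\ge0,
\]
where $c_{u,v,i}=\binom{2u}{2i}\int_0^{2\pi}\cos^{2i}2\vartheta\,\sin^{2v}2\vartheta\dd\vartheta>0$. By induction on $u$, all integrals $\int_\Sigma H^{2u}Q^{2v}\dd\sigma$ are audible. These determine all moments of the compactly supported measure $\mu_\Sigma$, and hence the measure itself.
\end{proof}

\begin{remark}
This proof uses only the eigenvalues in one fixed, arbitrarily short energy interval, and only a sequence of masses tending to infinity.
\end{remark}

\section{The nonrelativistic limit and nonlocal invariants}\label{sec4}

For $\kappa\in\C$ let $S_\kappa$ be the operator in $L^2(\Sigma)$ with kernel $e^{-\kappa r}/(4\pi r)$. We recall some standard facts; see \cite[Chapter~7, Section~11]{T11}. The operator $S_1$ is positive and is an isomorphism from $H^s(\Sigma)$ onto $H^{s+1}(\Sigma)$ for all $s$. In particular $S_1\in\mathfrak S_3$. The kernel of $R_\kappa=S_\kappa-S_1$ has the form $f(\kappa,r^2)+rg(\kappa,r^2)$ with entire $f$ and $g$. Hence $R_\kappa$ is an entire family of bounded operators from $L^2(\Sigma)$ to $H^3(\Sigma)$. It follows that $R_\kappa$ is entire in $\mathfrak S_1$ and that $T_\kappa=S_1^{-1}R_\kappa$ is entire in $\mathfrak S_2$.

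The next lemma is a form of the nonrelativistic limit in \cite[Section~5]{BEHL18}.

\begin{lem}\label{lem_S}
For every $\kappa>0$ the eigenvalues of $S_\kappa$ and their multiplicities are audible.
\end{lem}

\begin{proof}
We have $M=(\lambda+m\beta)S_\kappa+W_\kappa$, where the bounded operator $W_\kappa$ depends only on $\kappa$ and $\Sigma$. Let $\lambda\to+\infty$ with $m=\sqrt{\kappa^2+\lambda^2}$, and put $P_\pm=\frac12(1\pm\beta)$. Then
\[
 (2\lambda)^{-1}\Lambda_{\lambda,m}\to P_+S_\kappa+NP_+S_\kappa N
\]
in the operator norm. Since $NP_+N=P_-$, the limit is unitarily equivalent to the sum of four copies of the positive operator $S_\kappa$. The claim follows from Proposition~\ref{prop_data} and the min-max principle.
\end{proof}

\begin{cor}\label{cor_Z}
The function
\begin{equation}\label{defZ}
 Z_\Sigma(t)=\frac1{4\pi t}\int_\Sigma\int_\Sigma e^{-|x-y|^2/(4t)}\dd\sigma(y)\dd\sigma(x),\qquad t>0,
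\end{equation}
and the number $\int_\Sigma|\nabla H|^2\dd\sigma$ are audible.
\end{cor}

\begin{proof}
Let $s_j(\kappa)$ be the eigenvalues of $S_\kappa$, $\kappa>0$, in decreasing order. The operator $S_\kappa^2-S_1^2=S_\kappa R_\kappa+R_\kappa S_1$ is trace class and has a continuous kernel. For two compact nonnegative operators the spectral shift function is the difference of the eigenvalue counting functions. So Krein's trace formula \cite[Chapter~8]{Y92} gives
\[
 \sum_j\bigl(s_j(\kappa)^2-s_j(1)^2\bigr)=\tr(S_\kappa^2-S_1^2)
 =\iint\frac{e^{-2\kappa r}-e^{-2r}}{16\pi^2r^2}\dd\sigma\dd\sigma .
\]
Differentiating twice in $\kappa$, we see that the Laplace transform of the distribution of $r$ under $\sigma\times\sigma$ is audible. Hence so is $Z_\Sigma$. The second assertion follows from Lemma~\ref{lem_app}\,(ii) and Theorem~\ref{thm_mu}.
\end{proof}

Together with Theorem~\ref{thm_mu}, the next result proves Theorem~\ref{thm1}.

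\begin{thm}\label{thm_D}
The Dirichlet eigenvalues of $\Omega$ and their multiplicities are audible. In particular, by Weyl's law, the volume $|\Omega|$ is audible.
\end{thm}

\begin{proof}
For $\varepsilon>0$ the function $\det_3(1+\varepsilon^{-1}S_\kappa)$ is entire in $\kappa$. It is audible for $\kappa>0$ by Lemma~\ref{lem_S}, and hence for all $\kappa\in\C$. Because
\[
 1+\varepsilon^{-1}S_\kappa=(1+\varepsilon^{-1}S_1)\bigl(1+S_1(S_1+\varepsilon)^{-1}T_\kappa\bigr),
\]
it differs by an entire factor without zeros from
\[
 D_\varepsilon(\kappa)={\det}_2\bigl(1+S_1(S_1+\varepsilon)^{-1}T_\kappa\bigr).
\]
As $\varepsilon\searrow0$, the contractions $S_1(S_1+\varepsilon)^{-1}$ tend strongly to the identity. Thus $D_\varepsilon$ tends locally uniformly to $D(\kappa)=\det_2(1+T_\kappa)=\det_2(S_1^{-1}S_\kappa)$. Since $D(1)=1$, Hurwitz's theorem shows that the zeros of $D$ and their orders are audible.

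Let $\kappa_0=-ik$ with $k>0$. We claim that the order of $D$ at $\kappa_0$ is the multiplicity of $k^2$ as a Dirichlet eigenvalue. Suppose $S_{\kappa_0}\varphi=0$, and let $u_\kappa$ be the single layer potential with density $\varphi$ and kernel $e^{-\kappa r}/(4\pi r)$. Then $u=u_{\kappa_0}$ is outgoing and vanishes on $\Sigma$. By uniqueness for the exterior Dirichlet problem, $u=0$ in the connected set $\R^3\setminus\overline\Omega$. So $u|_\Omega$ lies in the Dirichlet eigenspace, and $\partial_\nu u=\varphi$ by the jump relation. Conversely, Green's formula shows that the normal derivative of an eigenfunction lies in $\ker S_{\kappa_0}$. Hence this kernel is isomorphic to the eigenspace and is invariant under complex conjugation.

Green's formula also gives
\[
 \int_\Sigma\overline\varphi\,S_\kappa\varphi\dd\sigma=(\kappa_0^2-\kappa^2)\int_\Omega\overline u\,u_\kappa\dd x,
 \quad\text{so}\quad
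 \int_\Sigma\overline\varphi\,S'_{\kappa_0}\varphi\dd\sigma=-2\kappa_0\int_\Omega|u|^2\dd x .
\]
On the other hand, $\int_\Sigma\overline\varphi\,S_{\kappa_0}\psi\dd\sigma=0$ for all $\psi$, because the integral kernel is symmetric and $S_{\kappa_0}\overline\varphi=0$. So $S_{\kappa_0}\psi+S'_{\kappa_0}\varphi=0$ is impossible for $\varphi\ne0$. This means that $S_1^{-1}S_\kappa$ has no Jordan chain of length two at $\kappa_0$. The order of the zero of the determinant is then $\dim\ker S_{\kappa_0}$; see \cite{GS71}.
\end{proof}

\section{Shells determined by their spectra}\label{sec5}

In this section $\Sigma$ and $\wS$ are isospectral. The support of $\mu_\Sigma$ is the range of $(H^2,K)$, so this range is the same for both shells. For ellipsoids we use the affine isoperimetric inequality, which serves to recognize ellipses in a similar way in the theory of symplectic billiards \cite{AT18}.

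\begin{proof}[Proof of Theorem~\ref{thm2}\,{\rm(i)}]
We have $K>0$ on $\wS$, so $\wS$ is convex by Hadamard's theorem. Blaschke's affine isoperimetric inequality \cite[Section~10.5]{S14} states that a shell with $K>0$ satisfies
\[
 \Bigl(\int_\Sigma K^{1/4}\dd\sigma\Bigr)^2\le12\pi|\Omega|,
\]
with equality exactly for ellipsoids. Both sides are audible by Theorems~\ref{thm_mu} and~\ref{thm_D}. Hence $\wS$ is an ellipsoid. For semi-axes $a_1\ge a_2\ge a_3$ we have
\[
 |\Omega|=\frac{4\pi}3a_1a_2a_3,\qquad
 \max K=\frac{a_1^4}{(a_1a_2a_3)^2},\qquad
 \min K=\frac{a_3^4}{(a_1a_2a_3)^2},
\]
and these audible numbers determine $a_1,a_2,a_3$.
\end{proof}

From now on we may assume that neither shell is a round sphere. On a surface of revolution let $s$ be arclength along a meridian and let $r(s)$ now denote the distance from the axis. Then
\begin{equation}\label{rot}
 r'^2+r^2p^2=1,\qquad rp'=(q-p)r',
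\end{equation}
and the poles, if there are any, are umbilics.

\begin{proof}[Proof of Theorem~\ref{thm2}\,{\rm(ii)}]
Let $I$ be the range of $p$ on $\Sigma$. Off the poles we have $p'=(\Phi(p)-p)r'/r$. By uniqueness for this equation, $\Phi(p)\ne p$ there, since otherwise $\Sigma$ would be totally umbilic. The same equation shows that $r$ is a strictly monotone function of $p$. So if there are poles, both correspond to one endpoint $p_0$ of $I$, and $p_0$ is the only fixed point of $\Phi$ in $I$. If there are no poles, then $\Phi$ has no fixed point in $I$, and the conditions involving $p_0$ below are void. In both cases $I$ has an endpoint $p_1$ with $\Phi(p_1)\ne p_1$. At the corresponding parallel $r'=0$, so $p_1\ne0$ by \eqref{rot}.

On $\wS$ the mean curvature has no zeros, and hence is positive. As $\Phi'\ne-1$, the equation $2H=p+\Phi(p)$ defines a smooth function $p$ from $\wS$ onto $I$. The principal curvatures of $\wS$ are then $q=\Phi(p)$ and $p$.

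On the set $\{p\ne p_0\}$ of either shell let $e_1,e_2$ be local unit principal vectors for $q$ and $p$. The Codazzi equations read
\begin{equation}\label{codazzi}
 \nabla_{e_1}e_1=\frac{e_2q}{q-p}\,e_2,\qquad \nabla_{e_2}e_2=\frac{e_1p}{p-q}\,e_1 .
\end{equation}
The field $V=\nabla_{e_1}e_1+\nabla_{e_2}e_2$ does not depend on the signs of $e_1,e_2$, and $\dv V=K$. Let $\chi$ be smooth on $I$ and vanish near $p_0$. Let $F$ be a primitive of $(p-\Phi(p))\chi(p)$ which also vanishes near $p_0$. Integration by parts gives
\[
 -\int F(p)K\dd\sigma=\int\chi(p)\bigl(|\nabla p|^2-(1+\Phi'(p))(e_2p)^2\bigr)\dd\sigma .
\]
By Theorem~\ref{thm_mu} the left hand side is the same for both shells. Let $\chi$ tend boundedly to $(1+\Phi')^2$ on $I\setminus\{p_0\}$, and note that $\nabla p=0$ where $p$ takes the extreme value $p_0$. It follows that
\[
 4\int|\nabla H|^2\dd\sigma-\int_{\{p\ne p_0\}}(1+\Phi'(p))^3(e_2p)^2\dd\sigma
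\]
is the same for both shells. So is the first term, by Corollary~\ref{cor_Z}. The second term vanishes for $\Sigma$, and $1+\Phi'$ has a fixed sign. Therefore $e_2p=0$ also on $\wS$.

On either shell, the $e_2$-line $\gamma$ through a point with $p=p_1$ now stays in $\{p=p_1\}$, where $\nabla p=0$. By \eqref{codazzi} it satisfies $\gamma''=-p_1\nu$ and $\nu'=p_1\gamma'$, so it is a circle of radius $1/|p_1|$. After a rigid motion the two circles coincide, together with the normals along them. Put $g=(e_1p)/(q-p)$. Then $V=-ge_1$ and $\dv e_1=g$. Hence an $e_1$-line $\gamma$ satisfies the autonomous system
\[
 \gamma''=-\Phi(p)\nu,\quad \nu'=\Phi(p)\gamma',\quad
 p'=(\Phi(p)-p)g,\quad g'=-g^2-p\,\Phi(p)
\]
as long as $p\ne p_0$. On the circle the initial data are the same for both shells: $p=p_1$, $g=0$, and $\gamma'$ is parallel to the axis. So $\wS$ contains all meridians of $\Sigma$. Since $\wS$ is connected, $\wS=\Sigma$.
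\end{proof}

\begin{remark}\label{rem_class}
The hypothesis of (ii) holds for spheroids, where $\Phi(p)=cp^3$ with $c>0$. It also holds for round tori with radii $R>2a$, where $\Phi=1/a$. Except for the round sphere, the critical points of $p$ along the profile curve are non-degenerate in these examples, and they lie on the axis or in the equatorial plane. A smooth even function of $s$ is a smooth function of $s^2$. Hence the hypothesis persists under all $C^\infty$-small perturbations which keep the rotational and the equatorial symmetry.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm2}\,{\rm(iii)}]
By the Gauss--Bonnet theorem $\wS$ has genus zero. The range of $(H^2,K)$ is the image of a meridian of $\Sigma$, so it has no interior points. Thus $\mathrm d(H^2)\wedge\mathrm dK=0$ on $\wS$. Since $H$ is analytic and not identically zero, $\mathrm dH\wedge\mathrm dK=0$. A theorem of Voss \cite{V59} states that a closed analytic surface of genus zero with this property is a surface of revolution. So $\wS$ is one. We mark its data with a tilde.

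Let $c(s)$, $0\le s\le\ell$, and $\tilde c(t)$, $0\le t\le\tilde\ell$, be the values of $(H^2,K)$ along the meridians from pole to pole. These curves are analytic up to and across the endpoints, and they are not constant. For small $\delta>0$ the curve $c$ is injective on $(0,\delta)$, and $r'>0$, $p\ne0$, $q\ne p$ there. The set
\[
 \{(s,t)\in(0,\delta)\times[0,\tilde\ell]:\tilde c(t)=c(s)\}
\]
is bounded and semianalytic, with finite fibres over $s$. After decreasing $\delta$, it is therefore a disjoint union of finitely many graphs of analytic functions $t_i$ on $(0,\delta)$; see \cite{BM88}. As $c$ is injective, the $t_i$ are strictly monotone and have disjoint ranges. In particular $r_i:=\tilde r\circ t_i>0$.

The pair $(H^2,K)$ determines the principal curvatures up to order and a common sign. By analyticity, $(\tilde p,\tilde q)\circ t_i$ is identically equal to one of $\pm(p,q)$, $\pm(q,p)$. In the last two cases \eqref{rot} gives $r_i'/r_i=q'/(p-q)$. Then $r_ir(q-p)$ is a nonzero constant, which is impossible because $r\to0$ as $s\to0$. So $(\tilde p,\tilde q)\circ t_i=\pm(p,q)$, and \eqref{rot} gives $r_i=b_ir$ with constants $b_i>0$. With $y=r^2p^2$ it also gives
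\[
 |t_i'|=b_ir'(1-b_i^2y)^{-1/2}.
\]
Adding the areas of the corresponding zones, we obtain
\[
 \frac{\mathrm d}{\mathrm ds}\,\mu_{\wS}\bigl(c((0,s))\bigr)
 =2\pi\sum_ir_i|t_i'|=2\pi rr'\sum_i\frac{b_i^2}{\sqrt{1-b_i^2y}} .
\]

The same argument with $\Sigma$ in place of $\wS$ yields constants $d_j>0$. One of them, belonging to the branch $t=s$, equals one. By Theorem~\ref{thm_mu},
\[
 \sum_ib_i^2(1-b_i^2y)^{-1/2}=\sum_jd_j^2(1-d_j^2y)^{-1/2}
\]
for all small $y>0$. Comparing Taylor coefficients gives $\sum_ib_i^{2n}=\sum_jd_j^{2n}$ for all $n\ge1$. So the two families coincide, and $b_i=1$ for some $i$. For this $i$ we have $r_i=r$ and $|t_i'|=1$, which means that a zone of $\wS$ is congruent to a zone of $\Sigma$. Two compact connected analytic surfaces with a common open piece coincide, and the proof is complete.
\end{proof}

\section{Compactness of isospectral sets}\label{sec6}

As in \cite{M83,OPS89}, derivatives of the curvature will be bounded inductively by local invariants. Here the induction starts from the pointwise bound given by Theorem~\ref{thm_mu}.

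\begin{proof}[Proof of Theorem~\ref{thm3}]
Let the shells $\Sigma_k$ be isospectral. They have the same area and the same maximum of $|L|^2=4H^2-2K$. By Corollary~\ref{cor_Z} they have the same function $Z$, and hence the same coefficients $z_j$ in Lemma~\ref{lem_app}. Part (i) of that lemma shows by induction that $\int_{\Sigma_k}|\nabla^nL|^2\dd\sigma$ is bounded in $k$ for every $n$. By \eqref{hamilton}, each $\nabla^nL$ is then bounded in $L^4$.

The bound on $|L|$ implies that each point of $\Sigma_k$ has an intrinsic neighbourhood which is a graph of slope at most one over a disc of fixed radius. The embedding $W^{1,4}\subset L^\infty$ on this disc bounds $\max|\nabla^nL|$ uniformly in $k$. We now apply the compactness theorem of Langer and Breuning \cite{L85,B15}: closed connected immersed surfaces with bounded area and uniform bounds on all $\nabla^nL$ have a subsequence which converges smoothly, after translations and reparametrizations, to an immersion $f$ of a closed connected surface.

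It remains to show that $f$ is injective. Define $Z_f$ by \eqref{defZ}, with $|f(x)-f(y)|$ in place of $|x-y|$. Passing to the limit gives $Z_f=Z$. By Lemma~\ref{lem_app} and smooth convergence, a small neighbourhood of the diagonal contributes $z_0+z_1t+O(t^2)$ to $Z_f(t)$. This is also the expansion of $Z(t)$, so the remaining pairs contribute $O(t^2)$. Suppose $f(x_1)=f(x_2)$ with $x_1\ne x_2$. Then the pairs with $x$ and $y$ within distance $\sqrt t$ of $x_1$ and $x_2$ contribute at least a positive multiple of $t$, a contradiction.

So the limit is a shell. By dominated convergence in \eqref{cyclic} and Proposition~\ref{prop_data}, it is isospectral to the $\Sigma_k$.
\end{proof}

\appendix
\section{Asymptotic expansion of a pair integral}\label{app}

Expansions of the type below are known from the study of Brylinski's beta function; see \cite{FV15}. We need the structure of all coefficients. We shall use Hamilton's interpolation inequality \cite[Section~12]{H82}: for a tensor $T$ on a closed surface and $1\le i\le n$,
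\begin{equation}\label{hamilton}
 \int|\nabla^iT|^{2n/i}\dd\sigma\le C_n\max|T|^{2(n/i-1)}\int|\nabla^nT|^2\dd\sigma,
\end{equation}
where $C_n$ does not depend on the metric.

\begin{lem}\label{lem_app}
As $t\searrow0$ one has $Z_\Sigma(t)\sim\sum_{j\ge0}z_jt^j$, where $z_j$ is the integral of a universal polynomial in $L$ and its covariant derivatives. For an immersed closed surface the same holds for the contribution of a small neighbourhood of the diagonal. Moreover:
\begin{itemize}
\item[\rm(i)] For $j\ge2$, with universal constants $C_j$,
\[
 \int_\Sigma|\nabla^{j-1}L|^2\dd\sigma\le C_j|z_j|
 +C_j\sum_{n=0}^{j-2}\max|L|^{2(j-1-n)}\int_\Sigma|\nabla^nL|^2\dd\sigma .
\]
\item[\rm(ii)] $z_2=-\frac13\int_\Sigma|\nabla H|^2\dd\sigma+\int_\Sigma P(H^2,K)\dd\sigma$ with a universal polynomial $P$.
\end{itemize}
\end{lem}

\begin{proof}
Near $x$ write the surface as the graph of a function $h$ over $T_x\Sigma$. Up to an exponentially small error, the integrand of the outer integral in \eqref{defZ} is
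\[
 \frac1{4\pi t}\int_{|X|<\delta}e^{-(|X|^2+h(X)^2)/(4t)}\sqrt{1+|\nabla h(X)|^2}\dd X .
\]
Substitute $X=\sqrt t\,Y$ and apply Taylor's formula. Odd powers of $\sqrt t$ integrate to zero. The coefficient of $t^j$ is a universal polynomial in the derivatives of $h$ at $0$, invariant under $O(2)$ and under $h\mapsto-h$. These derivatives are universal polynomials in the $\nabla^iL(x)$. By the invariant theory of $O(2)$ and by scaling, the coefficient is a linear combination of complete contractions of
\[
 \nabla^{i_1}L\otimes\dots\otimes\nabla^{i_d}L,\qquad d\text{ even},\quad d+i_1+\dots+i_d=2j .
\]

Let $j\ge2$, and write $\equiv$ for equality modulo integrals of such terms with $d\ge4$. By the Codazzi, Ricci and Gauss equations, $\nabla^iL$ is totally symmetric up to terms with at least three factors. In a term with $d=2$, integrate by parts until both factors carry $j-1$ derivatives. They then contain equally many traces. One trace can be removed from each factor by the rule
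\[
 \int\nabla_aT_{aJ}\,\nabla_bT_{bJ}\dd\sigma\equiv\int\nabla_bT_{aJ}\,\nabla_aT_{bJ}\dd\sigma ,
\]
where $T$ is a partial trace of $\nabla^{j-2}L$ and $J$ stands for the remaining indices. Thus $z_j\equiv c_j\int|\nabla^{j-1}L|^2\dd\sigma$ with a universal constant $c_j$. In the same way $\int|\nabla L|^2\dd\sigma\equiv4\int|\nabla H|^2\dd\sigma$.

These formulas remain valid for a periodic surface if $x$ is integrated over a period cell. For the graph of $\varepsilon\cos X_1$, direct calculation gives, per unit area of the cell,
\[
 Z(t)=1+\frac{\varepsilon^2}2-\frac{\varepsilon^2}{4t}(1-e^{-t})+O(\varepsilon^4),\qquad
 \int|\nabla^{j-1}L|^2\dd\sigma=\frac{\varepsilon^2}2+O(\varepsilon^4).
\]
Here $Z$ is smooth in $(\varepsilon,\sqrt t)$, so we may compare coefficients. This yields
\[
 c_j=\frac{(-1)^{j+1}}{2\,(j+1)!}\ne0 .
\]

For $j=2$ the terms with $d\ge4$ are invariant quartic polynomials in $L$, and hence polynomials in $H^2$ and $K$. This proves (ii). In general a term with $d\ge4$ contains $2n$ derivatives, where $n=j-d/2\le j-2$. After integration by parts no factor carries more than $n$ of them. By H\"older's inequality and \eqref{hamilton}, its integral is bounded by $C\max|L|^{d-2}\int|\nabla^nL|^2\dd\sigma$. This proves (i).
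\end{proof}

\end{document}
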